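\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\catmod}{\text{-}\mathbf{mod}}

\begin{document}
\title[Derived equivalences for partition algebras]{The blocks of the partition algebra in positive characteristic up to derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of the partition algebras in characteristic $p>0$ up to derived equivalence, for all degrees and all parameters. The elementary divisors of the Cartan matrix are a complete invariant, and each derived class contains finitely many Morita classes.
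\end{abstract}

\maketitle

\section*{Introduction}

The partition algebra $P_n(\delta)$ arose in the work of P.~Martin and V.~Jones on the Potts model. Its structure over the complex numbers was determined by Martin \cite{Mar}. Over a field $k$ of characteristic $p>0$, C.~Bowman, M.~De~Visscher and O.~King \cite[Theorems 7.2 and 8.9]{BDK} decided, for $\delta\neq0$, when two cell modules of $P_n^k(\delta)$ lie in the same block. A.~Shalile \cite{Sha} gave a second proof and related the blocks to weight spaces for quantum affine $\mathfrak{sl}_p$. Decomposition matrices were computed for $n<p$ in \cite{Kin,Sha}, and for $n=p$, $\delta=p-1$ in \cite{Kin}. Later S.~Donkin \cite{Don2} studied the partition algebra through the Schur algebra, as the endomorphism algebra of a Young permutation module.

The theorem of \cite{BDK} is the analogue of Nakayama's conjecture. It lists the labels in each block, but does not compare the blocks as algebras. For symmetric groups that comparison is made by two further theorems. J.~Chuang and R.~Rouquier \cite{CR} proved that blocks of equal weight are derived equivalent, and J.~Scopes \cite{Sco} proved that they fall into finitely many Morita classes. Our purpose is to prove the corresponding theorems for partition algebras, with no restriction on $n$, $p$ or $\delta$. In particular we allow $\delta=0$.

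Our main result is Theorem \ref{thm:main}. The labels in a block of $P_n^k(\delta)$ form a union of blocks of symmetric groups, which we call its layers. We show that the multiset of the weights of the layers is a complete invariant for derived equivalence, once the block of $P_n^k(0)$ containing the empty partition is set aside. That block is Morita equivalent to the principal block of $k\sym_p$ if $n=p-1$, and is derived equivalent to no other block otherwise. It follows that, without exception, \emph{a block of $P_n^k(\delta)$ and a block of $P_{n'}^k(\delta')$ are derived equivalent if and only if their Cartan matrices have the same elementary divisors.} The analogue of Scopes' theorem is Theorem \ref{thm:morita}. We do not classify the blocks up to Morita equivalence; by Proposition \ref{prop:nonint} this would include the same problem for symmetric groups.

Our equivalences are restrictions of those of Chuang and Rouquier. The idea of carrying these over to endomorphism algebras is already in \cite{CR}, and is applied to Schur algebras there and in \cite{HTY}. For the partition algebra the relevant category of Young modules is stable under only $p-1$ of the $p$ restriction functors, so that just a finite symmetric group acts in place of the affine one. We supplement this action by a shift of the abacus, and use Cartan matrices to show that the resulting list of classes has no repetitions. As far as we know, derived equivalences between blocks of partition algebras in positive characteristic have not been studied before.

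Sections 1--3 collect what we need on the abacus, the symmetric group and the partition algebra. In Section 4 we express the decomposition numbers through those of general linear groups, following the approach of \cite{Don2}, and deduce a character formula. This gives a short proof of the block theorem for all $\delta\in\bbf_p$, including $\delta=0$, in the layered form that we need. Section 5 treats Cartan matrices, and Section 6 constructs the derived equivalences. The classification is completed in Section 7, and Morita equivalences are considered in Section 8.

\bigskip

\noindent\textbf{Notations:} Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $R$ is a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. Modules are finitely generated and equivalences are $k$-linear. The blocks we classify are those of the algebras $P_n^k(\delta)$ with $n\geq1$ and $\delta\in k$. We write $K^b(\mathcal A)$ for the bounded homotopy category of an additive category $\mathcal A$. The elementary divisors of a square integer matrix are all the diagonal entries of its Smith normal form, counted with multiplicity and including those equal to $1$.

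\section{Combinatorics of partitions}

\subsection*{Partitions}
Let $\Lambda_{\leq n}$ be the set of partitions of degree at most $n$, and let $\unrhd$ be the dominance order. A partition $\lambda$ is \emph{restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i$. We put
\[
\bar\lambda=(\lambda_2,\lambda_3,\dots),\qquad
\lambda[N]=(N-|\lambda|,\lambda_1,\lambda_2,\dots),
\]
and, for $j\geq1$,
\[
\lambda^{\dagger j}=(\lambda_1+1,\dots,\lambda_{j-1}+1,\lambda_{j+1},\lambda_{j+2},\dots).
\]
If $N\geq2n$, then $\lambda[N]$ is a partition for every $\lambda\in\Lambda_{\leq n}$. We have $\lambda^{\dagger1}=\bar\lambda$, and the degree $|\lambda^{\dagger j}|=|\lambda|-\lambda_j+j-1$ increases strictly with $j$.

\subsection*{Abacus}
We use the abacus of \cite[Section 2.7]{JK}, with runners infinite in both directions. The position $i+pt$, where $0\leq i<p$ and $t\in\ZZ$, lies on runner $i$ in row $t$. For $c\in\ZZ$, a partition $\lambda$ is displayed by placing beads on
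\[
X_c(\lambda)=\{\lambda_j-j+c : j\geq1\}.
\]
Deleting the $j$-th largest bead of $X_c(\lambda)$ leaves $X_{c-1}(\lambda^{\dagger j})$. Moving a bead from $x-1$ to an empty position $x$ adds a node of residue $x-c$ modulo $p$. A \emph{slide} moves a bead from $x$ to an empty position $x-p$. Sliding for as long as possible produces the \emph{core} of $\lambda$, and the number of slides is its \emph{weight}. Cores are restricted. We write $\cB(\lambda)$ for the set of partitions with the same degree and core as $\lambda$; they all have the same weight.

For $m=(m_0,\dots,m_{p-1})\in\ZZ^p$ let
\[
X(m)=\{i+pt : 0\leq i<p,\ t<m_i\}.
\]
Then $X(m)=X_c(\kappa)$ for a unique core $\kappa$, where $c=\sum_im_i$. Every pair $(\kappa,c)$ arises from exactly one $m$. We denote the standard basis of $\ZZ^p$ by $\varepsilon_0,\dots,\varepsilon_{p-1}$.

\begin{defn}\label{def:vector}
Let $\kappa$ be a core and $n\geq0$. The \emph{vector} of $(\kappa,n)$ is the element $m\in\ZZ^p$ such that
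\[
X(m)=X_c(\kappa),\qquad\text{where } c=n+1-|\kappa|.
\]
Choose $N\geq2n$ with $N\equiv|\kappa|$ modulo $p$, and set
\[
\Lambda(\kappa,n)=\{\mu\in\Lambda_{\leq n}:\mu[N]\text{ has core }\kappa\}.
\]
\end{defn}

The next lemma shows in particular that this set does not depend on $N$.

\begin{lem}\label{lem:layers}
Let $m$ be the vector of $(\kappa,n)$ and let $r$ be the sum of its positive entries. Then $|\kappa^{\dagger j}|\leq n$ if and only if $j\leq r$, and
\[
\Lambda(\kappa,n)=\cB(\kappa^{\dagger1})\sqcup\dots\sqcup\cB(\kappa^{\dagger r}).
\]
For each $w\geq0$, exactly $|\{i:m_i>w\}|$ of these $r$ sets have weight $w$.
\end{lem}

\begin{proof}
The $j$-th largest bead of $X(m)$ is at
\begin{equation}\label{eq:bead}
x_j=\kappa_j-j+c=n-|\kappa^{\dagger j}|,
\end{equation}
and $X(m)$ has $r$ non-negative elements. This gives the first assertion.

Let $\mu\in\Lambda_{\leq n}$ and write $n-|\mu|=g+pt$ with $0\leq g<p$ and $t\geq0$. The set $X_c(\mu[N])$ consists of $X_{c-1}(\mu)$ and one further bead at $N-|\mu|-1+c$, which is on runner $g$. Hence
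\begin{equation}\label{eq:slide}
\mu\in\Lambda(\kappa,n)\iff X_{c-1}(\mu)\text{ slides to }X(m-\varepsilon_g).
\end{equation}
The set $X(m-\varepsilon_g)$ is obtained from $X(m)$ by deleting the bead at $g+p(m_g-1)$. By \eqref{eq:bead} it displays a core of degree $n-g-p(m_g-1)$. So if $\mu\in\Lambda(\kappa,n)$, then $\mu$ has weight $m_g-1-t$. In that case $t<m_g$, so $g+pt=x_j$ for some $j\leq r$, and $|\mu|=|\kappa^{\dagger j}|$.

On the other hand, if $x_j=g+pt\geq0$, then $X_{c-1}(\kappa^{\dagger j})=X(m)\setminus\{x_j\}$ slides to $X(m-\varepsilon_g)$. By \eqref{eq:slide}, the members of $\Lambda(\kappa,n)$ of degree $|\kappa^{\dagger j}|$ therefore form $\cB(\kappa^{\dagger j})$. Finally, a runner $g$ with $m_g>0$ contributes each of the weights $0,1,\dots,m_g-1$ once.
\end{proof}

\section{Representation theory of the symmetric group}

\subsection*{Blocks}
Let $S^\mu$ be the Specht module and $\chi^\mu$ the ordinary character labelled by $\mu$. We index the simple $k\sym_N$-modules $D_\lambda$ by restricted partitions, so that $[S^\lambda:D_\lambda]=1$, and $[S^\mu:D_\lambda]=0$ unless $\mu\unrhd\lambda$. In particular $D_{(1^N)}=S^{(1^N)}$ is the sign module.

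The blocks of $k\sym_N$ correspond to the sets $\cB(\mu)$, and a defect group of a block of weight $w$ is a Sylow $p$-subgroup of $\sym_{pw}$ \cite[Chapter 6]{JK}. We use two results of Brauer \cite[Chapters 2 and 3]{Nav}. The elementary divisors of the Cartan matrix of a block of a finite group $G$ are powers of $p$, the largest being the order of a defect group. The entry of the inverse Cartan matrix at the irreducible Brauer characters $\varphi,\psi$ is $|G|^{-1}\sum_g\varphi(g)\psi(g^{-1})$, summed over the $p$-regular elements.

\subsection*{Young modules}
Let $L(\nu)$ be the simple polynomial $GL_N(k)$-module of highest weight $\nu\vdash N$. We regard its character as a symmetric function, and expand the Schur functions as
\[
s_\tau=\sum_{\nu\vdash N}d_{\tau\nu}\ch L(\nu).
\]
Then $d_{\nu\nu}=1$, and $d_{\tau\nu}=0$ unless $\tau\unrhd\nu$ and $\tau\in\cB(\nu)$.

The indecomposable summands of the Young permutation modules $M^\alpha$ for $k\sym_N$ are the Young modules $Y^\nu$, $\nu\vdash N$. A direct sum of Young modules lifts uniquely to a summand of a permutation $R\sym_N$-lattice, and by its \emph{character} we mean the character of this lift. The multiplicity of $Y^\nu$ in $M^\alpha$ is the dimension of the weight space $L(\nu)_\alpha$, and
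\begin{equation}\label{eq:youngchar}
Y^\nu\text{ has character }\sum_\tau d_{\tau\nu}\chi^\tau.
\end{equation}
For these facts see \cite[Section 4.4]{Don1}. The following consequence is well known.

\begin{lem}\label{lem:hook}
Let $1\leq a\leq N$. Then $Y^\nu$ is a summand of $M^{(b,1^{N-b})}$ for some $a\leq b\leq N$ if and only if $\nu_1\geq a$ and $\bar\nu$ is restricted.
\end{lem}

\begin{proof}
Suppose that $(b,1^{N-b})$ is a weight of $L(\nu)$. Then $\nu_1\geq b$. Write $\nu=\nu^0+p\nu^1$ with $\nu^0$ restricted. By Steinberg's tensor product theorem, $(b,1^{N-b})=\alpha+p\beta$ for weights $\alpha$ of $L(\nu^0)$ and $\beta$ of $L(\nu^1)$. These have non-negative entries, so $\beta=(|\nu^1|,0,\dots,0)$. Thus $\nu^1$ has at most one row, and $\bar\nu$ is restricted.

Conversely, the sum of the weight spaces $L(\nu)_\alpha$ with $\alpha_1=\nu_1$ is the simple $GL_{N-1}(k)$-module of highest weight $\bar\nu$ \cite[II.2.11]{Jan}. If $\bar\nu$ is restricted, this module has the weight $(1^{|\bar\nu|})$ \cite[Section 6.4]{Gre}. So we may take $b=\nu_1$.
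\end{proof}

\subsection*{The Chuang--Rouquier equivalences}
For $i\in\bbf_p$ let $E_i$ and $F_i$ be the functors of $i$-restriction and $i$-induction. They are given by restriction and induction followed by projection onto a block. They are biadjoint and are also defined over $R$. On characters they remove, respectively add, a node of residue $i$ in all possible ways. (The two letters are interchanged in \cite{CR}.)

\begin{thm}[{\cite[Theorems 6.4 and 7.2, Sections 6.1 and 7.1]{CR}}]\label{thm:CR}
\

\noindent{\rm(i)} Let $A$ be a block of $k\sym_N$ whose core has exactly $l>0$ addable nodes of residue $i$. Let $A^+$ be the block of $k\sym_{N+l}$ whose core is obtained by adding them. There is a bounded complex of functors $\Theta$, concentrated in non-positive degrees, which induces an equivalence
\[
K^b(A\catmod)\longrightarrow K^b(A^+\catmod).
\]
Its term in degree $-s$ is a direct summand of $F_i^{\,l+s}E_i^{\,s}$.

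\noindent{\rm(ii)} Blocks of symmetric groups of the same weight are derived equivalent.
\end{thm}

It is essential for us that (i) holds for homotopy categories. A quasi-inverse is given by the right adjoint complex $\Theta^\vee$, whose terms are direct summands of the functors $F_i^{\,s}E_i^{\,l+s}$.

Recall from \cite{Ric} that two finite dimensional algebras are derived equivalent if and only if their bounded homotopy categories of projective modules are equivalent as triangulated categories. Here one may use either left or right modules. Such an equivalence preserves the Euler form on the Grothendieck group. The two Cartan matrices are therefore congruent over $\ZZ$, and have the same elementary divisors.

\section{The partition algebra: cell modules and tensor space}

\subsection*{Cellular structure}
The algebra $P_n^k(\delta)$ has a basis of diagrams, that is, of set-partitions of $\{1,\dots,n,\bar1,\dots,\bar n\}$. Diagrams are multiplied by concatenation, each closed component contributing a factor $\delta$. A part is \emph{propagating} if it contains both a barred and an unbarred node. We recall the cellular structure from \cite{Xi}; see also \cite[Section 4]{BDK} and \cite[Section 1]{Sha}.

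For $0\leq u\leq n$ let $V(n,u)$ be spanned by the diagrams with exactly $u$ propagating parts in which $\bar1,\dots,\overline{n-u}$ are singletons. The algebra acts on the left, products with fewer propagating parts being zero. The group $\sym_u$ acts freely on the right by permuting the other barred nodes. So $G_u=V(n,u)\otimes_{k\sym_u}-$ is an exact functor. The cell modules are
\[
\Delta_\mu=G_{|\mu|}(S^\mu),\qquad\mu\in\Lambda_{\leq n}.
\]
They are non-zero, and they are defined in the same way over $R$ and $K$, compatibly with base change.

For $1\leq v\leq n$ let $e_v$ be the diagram with parts $\{i,\bar i\}$ for $i<v$ and one more part containing all other nodes. If $\delta\neq0$, let $e_0$ be $\delta^{-n}$ times the diagram consisting of singletons. These are idempotents, and $e_vP_n^k(\delta)e_v\cong P_v^k(\delta)$, where $P_0^k(\delta)=k$. We have $e_vG_u(M)=0$ for $u>v$, while $e_vG_v(M)$ is the inflation of $M$ along the quotient map $P_v^k(\delta)\to k\sym_v$.

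Let $\Lambda^*$ be the set of restricted partitions in $\Lambda_{\leq n}$, with $\emptyset$ omitted if $\delta=0$. The simple modules are the $L_\lambda$, $\lambda\in\Lambda^*$, characterised by $e_{|\lambda|}L_\lambda\cong D_\lambda$. (In \cite{BDK} they are indexed by $p$-regular partitions instead.) Applying $e_{|\lambda|}$ shows that, for $\alpha$ restricted and $|\alpha|\geq|\lambda|$,
\begin{equation}\label{eq:tri}
[G_{|\alpha|}(D_\alpha):L_\lambda]=\begin{cases}1&\text{if }\alpha=\lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:same}
[\Delta_\mu:L_\lambda]=\begin{cases}[S^\mu:D_\lambda]&\text{if }|\mu|=|\lambda|,\\0&\text{if }|\mu|>|\lambda|.\end{cases}
\end{equation}

By \cite[(3.7)]{GL} the Cartan matrix is $D^tD$, where $D=([\Delta_\mu:L_\lambda])$. So each cell module lies in a single block. The \emph{cell-block} of a block is the set of labels of its cell modules. The cell-blocks are the classes of the equivalence relation generated by having a common composition factor.

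\subsection*{Tensor space}
Let $\sym_N$ act diagonally on $T_S=(S^N)^{\otimes n}$, where $S$ is one of $k$, $R$, $K$. This is a direct sum of Young permutation modules.

\begin{thm}[{see \cite[Section 3]{HR} and \cite{BDM}}]\label{thm:SW}
There is a surjective algebra homomorphism $P_n^S(N)\to\End_{S\sym_N}(T_S)$, compatible with base change. If $N\geq2n$, it is an isomorphism and
\[
T_K\cong\bigoplus_{\mu\in\Lambda_{\leq n}}S_K^{\mu[N]}\otimes\Delta^K_\mu .
\]
\end{thm}

\section{Decomposition numbers and blocks}

\subsection*{Integer parameter}
We first suppose that $\delta\in\bbf_p$. The next proposition is a form of the passage to the Schur algebra used in \cite{Don2}. We include a proof in order to match the labels.

\begin{prop}\label{prop:dec}
Let $N\geq2n$ with $N=\delta$ in $k$. Let $\lambda\in\Lambda^*$, and let $f\in P_n^k(\delta)$ be a primitive idempotent with $fL_\lambda\neq0$. Then $fT_k\cong Y^{\lambda[N]}$, and
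\[
[\Delta_\mu:L_\lambda]=d_{\mu[N],\lambda[N]}\qquad\text{for all }\mu\in\Lambda_{\leq n}.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:SW} the module $fT_k$ is indecomposable, so it is a Young module $Y^\nu$. Lift $f$ to an idempotent $\tilde f$ of $P_n^R(N)$. Since $\dim\tilde f\Delta_\mu^K=\dim f\Delta_\mu=[\Delta_\mu:L_\lambda]$, the character of $Y^\nu$ is
\[
\sum_{\mu\in\Lambda_{\leq n}}[\Delta_\mu:L_\lambda]\,\chi^{\mu[N]}.
\]
By \eqref{eq:youngchar} it remains to show that $\nu=\lambda[N]$.

As $\chi^\nu$ occurs in this sum, $\nu=\eta[N]$ for some $\eta$ with $[\Delta_\eta:L_\lambda]\neq0$. By \eqref{eq:same}, either $|\eta|<|\lambda|$, or $|\eta|=|\lambda|$ and $\eta\unrhd\lambda$. But $\chi^{\lambda[N]}$ also occurs, so $\lambda[N]\unrhd\eta[N]$. This forces $\eta=\lambda$.
\end{proof}

In the following formula we put $\Delta_\mu=0$ if $|\mu|>n$, and $L_\emptyset=0$ if $\delta=0$.

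\begin{prop}\label{prop:char}
Let $\nu$ be a restricted partition with $|\nu|=\delta$ in $k$ and $|\bar\nu|\leq n$. Write $\ch L(\nu)=\sum_\tau a_\tau s_\tau$. Then, in the Grothendieck group of $P_n^k(\delta)$,
\[
[L_{\bar\nu}]=\sum_\tau a_\tau\sum_{j\geq1}(-1)^{j-1}[\Delta_{\tau^{\dagger j}}].
\]
In particular, if $\nu=\kappa$ is a core, then
\begin{equation}\label{eq:euler}
[L_{\bar\kappa}]=\sum_{j\geq1}(-1)^{j-1}[\Delta_{\kappa^{\dagger j}}].
\end{equation}
\end{prop}

\begin{proof}
Let $q\geq2n$ be a power of $p$ and put $N=|\nu|+q$. Define a linear map $\theta$ on symmetric functions of degree $N$ by sending $\ch L(\eta)$ to $[L_{\bar\eta}]$ if $\bar\eta\in\Lambda^*$, and to $0$ otherwise. Then $\theta(s_\eta)=[\Delta_{\bar\eta}]$ for every $\eta\vdash N$. Indeed, for $|\bar\eta|\leq n$ this is Proposition \ref{prop:dec}. For $|\bar\eta|>n$ both sides vanish, since every $\xi\unlhd\eta$ has $|\bar\xi|>n$.

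Let $\psi_q$ be the $q$-th power sum. Since $\bar\nu[N]=\nu+(q)$, Steinberg's theorem gives $\ch L(\bar\nu[N])=\psi_q\ch L(\nu)$. Hence $[L_{\bar\nu}]=\sum_\tau a_\tau\theta(\psi_qs_\tau)$.

By the Murnaghan--Nakayama rule, $\psi_qs_\tau=\sum\pm s_\eta$. Here $X_0(\eta)$ is obtained from $X_0(\tau)$ by moving one bead forward by $q$ to an empty position, and the sign is the parity of the number of beads passed. If $|\bar\eta|\leq n$, then $\eta_1\geq N-n>\tau_1$, so the moved bead has become the largest. If it was the $j$-th, then $\bar\eta=\tau^{\dagger j}$ and the sign is $(-1)^{j-1}$. Conversely, if $|\tau^{\dagger j}|\leq n$, then
\[
\tau_j-j+q=N-|\tau^{\dagger j}|-1>\tau_1-1,
\]
so this term does occur. This proves the first formula. For a core we have $\cB(\kappa)=\{\kappa\}$, and so $\ch L(\kappa)=s_\kappa$.
\end{proof}

The partitions $\kappa^{\dagger1},\kappa^{\dagger2},\dots$ form one of Martin's chains for the parameter $|\kappa|$ in characteristic zero, and \eqref{eq:euler} has the same shape as the formula given by his resolution \cite[Proposition 9]{Mar}. This one chain suffices to connect a modular block. For $\delta\neq0$ the following theorem is equivalent to \cite[Theorem 8.9]{BDK}.

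\begin{thm}\label{thm:blocks}
Let $\delta\in\bbf_p$. The cell-blocks of $P_n^k(\delta)$ are the sets
\[
\Lambda(\kappa,n)=\cB(\kappa^{\dagger1})\sqcup\dots\sqcup\cB(\kappa^{\dagger r}),
\]
where $\kappa$ runs over the cores with $|\kappa|=\delta$ in $k$ and $|\bar\kappa|\leq n$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:layers} these sets are non-empty and partition $\Lambda_{\leq n}$. By Proposition \ref{prop:dec} each is a union of cell-blocks. By \eqref{eq:same}, each $\cB(\kappa^{\dagger j})$ lies in one cell-block.

Let $2\leq j\leq r$, and let $D_\lambda$ be a composition factor of $S^{\kappa^{\dagger j}}$. Then $|\lambda|>|\bar\kappa|$, so $\lambda\in\Lambda^*$ and $L_\lambda$ does not appear on the left of \eqref{eq:euler}. It appears in $\Delta_{\kappa^{\dagger j}}$, and hence also in $\Delta_{\kappa^{\dagger j'}}$ for some $j'\neq j$. By \eqref{eq:same} we have $j'<j$. By induction on $j$, all the $\kappa^{\dagger j}$ lie in the cell-block of $\kappa^{\dagger1}$.
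\end{proof}

We denote the block with cell-block $\Lambda(\kappa,n)$ by $B(\kappa,n)$.

\subsection*{Reflection geometry}
Choose an integer representing $\delta$. As in \cite{BDK}, put $\hat\mu=(-|\mu|,\mu_1,\dots,\mu_n)$ and $\rho_n(\delta)=(\delta,-1,\dots,-n)$. Let $\widehat W_n^p$ be the group generated by the permutations of the $n+1$ coordinates and the translations by $p$ times an integer vector of sum zero.

\begin{cor}
For every $\delta\in\bbf_p$, two partitions $\lambda,\mu\in\Lambda_{\leq n}$ lie in the same cell-block if and only if $\hat\lambda+\rho_n(\delta)$ and $\hat\mu+\rho_n(\delta)$ lie in the same $\widehat W_n^p$-orbit.
\end{cor}

\begin{proof}
Modulo $p$, the entries of $\hat\mu+\rho_n(\delta)$ are the $n+1$ largest elements of $X_1(\mu[N])$, and the remaining elements do not depend on $\mu$. So $\lambda[N]$ and $\mu[N]$ have the same core if and only if the two vectors agree modulo $p$ up to a permutation. Their coordinate sums are equal, and the result follows.
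\end{proof}

\subsection*{Non-integer parameter}

\begin{prop}\label{prop:nonint}
Let $\delta\notin\bbf_p$. The cell-blocks of $P_n^k(\delta)$ are the sets $\cB(\mu)$ with $\mu\in\Lambda_{\leq n}$. The block $B$ with cell-block $\cB(\mu)$ is Morita equivalent to the block of $k\sym_{|\mu|}$ containing $S^\mu$.
\end{prop}

\begin{proof}
The first statement is \cite[Theorem 7.2]{BDK}. Put $u=|\mu|$. The idempotent $e_u$ kills no simple $B$-module, so $B$ is Morita equivalent to the block $e_uBe_u$ of $P_u^k(\delta)$. The kernel of $P_u^k(\delta)\to k\sym_u$ is generated by an idempotent. Its component in $e_uBe_u$ kills every simple module, and so is zero. Hence $e_uBe_u$ maps isomorphically onto the stated block of $k\sym_u$.
\end{proof}

\begin{defn}\label{def:W}
Every cell-block is thus a disjoint union of sets $\cB(\mu)$, which we call the \emph{layers} of the block. The block $B(\emptyset,n)$ of $P_n^k(0)$ is called \emph{exceptional}. For any other block $B$, we let $W(B)$ be the multiset of the weights of its layers.
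\end{defn}

When $\delta=0$ the label $\emptyset$ belongs to the exceptional block. So the simple modules of a non-exceptional block are indexed by all the restricted partitions in its cell-block.

\section{A necessary condition for derived equivalence}

Let $B$ be a block, with Cartan matrix $C_B$. Let $D_0$ and $C_0=D_0^tD_0$ be the direct sums of the decomposition matrices, respectively the Cartan matrices, of the symmetric group blocks given by its layers. Let
\[
U=\big([G_{|\alpha|}(D_\alpha):L_\lambda]\big),
\]
where $\alpha$ runs over the restricted partitions in the cell-block and $L_\lambda$ over the simple $B$-modules. As the functors $G_u$ are exact, $B$ has decomposition matrix $D_0U$. Hence
\begin{equation}\label{eq:cartan}
C_B=U^tC_0U.
\end{equation}

\begin{prop}\label{prop:cartan}
Let $B$ be non-exceptional. Then $C_B$ and $C_0$ have the same elementary divisors. These are powers of $p$, and they determine $W(B)$.
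\end{prop}

\begin{proof}
The matrix $U$ is square, and unitriangular by \eqref{eq:tri}. This gives the first statement.

By Theorem \ref{thm:CR}(ii), the multiset $\mathcal E_w$ of elementary divisors of the Cartan matrix of a symmetric group block of weight $w$ depends only on $w$. It consists of powers of $p$, so the elementary divisors of $C_0$ form the union, with multiplicities, of the $\mathcal E_w$ for $w\in W(B)$. The largest member of $\mathcal E_w$ is the $p$-part of $(pw)!$, which increases strictly with $w$. Thus the largest elementary divisor determines the largest $w\in W(B)$. We remove one copy of $\mathcal E_w$ and repeat.
\end{proof}

\subsection*{The exceptional blocks}
Since $\emptyset^{\dagger(j+1)}=(1^j)$, the layers of $B(\emptyset,n)$ are the sets $\cB((1^j))$ for $0\leq j\leq n$.

\begin{prop}\label{prop:det}
If $n\neq p-1$, the Cartan determinant of $B=B(\emptyset,n)$ is not a power of $p$.
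\end{prop}

\begin{proof}
Here $U$ has a row, but no column, labelled by $\emptyset$. Adjoin such a column, with entry $1$ in row $\emptyset$ and $0$ elsewhere. The resulting matrix $\tilde U$ is unitriangular. By \eqref{eq:cartan}, $C_B$ is obtained from $\tilde C=\tilde U^tC_0\tilde U$ by deleting the row and column $\emptyset$. Cramer's rule gives
\[
\det C_B=\Gamma\det C_0,\qquad\text{where }\Gamma=(\tilde C^{-1})_{\emptyset\emptyset}.
\]

Let $v$ be the row vector with entry $(-1)^j$ at $(1^j)$ for $0\leq j\leq n$, and $0$ elsewhere. For $\kappa=\emptyset$, formula \eqref{eq:euler} reads
\[
\sum_{j=0}^n(-1)^j[G_j(D_{(1^j)})]=0.
\]
So $v\tilde U$ is the unit vector at $\emptyset$, and $\Gamma=vC_0^{-1}v^t$. The partitions $(1^j)$ lie in different layers. By Brauer's formula, the diagonal entry of $C_0^{-1}$ at the sign module $D_{(1^j)}$ is the proportion of $p$-regular elements in $\sym_j$. By \cite{ET} this proportion is $\gamma_{\lfloor j/p\rfloor}$, where
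\[
\gamma_w=\prod_{t=1}^w\Big(1-\frac1{tp}\Big).
\]
Therefore $\Gamma=\sum_{j=0}^n\gamma_{\lfloor j/p\rfloor}>1$.

Suppose that $\det C_B$ is a power of $p$. As $\det C_0$ is one too, $\Gamma$ has positive $p$-adic valuation. If $n<p$, then $\Gamma=n+1$, and so $n=p-1$.

If $n\geq p$, write $n+1=pw+s$ with $w\geq1$ and $1\leq s\leq p$. Induction on $w$ gives $\gamma_0+\dots+\gamma_{w-1}=\frac{pw}{p-1}\gamma_w$, whence
\[
\Gamma=\gamma_w\,\frac{p^2w+s(p-1)}{p-1}.
\]
The first factor has valuation at most $-1$ and the second has valuation at most $1$. This is a contradiction.
\end{proof}

For example, if $p=2$ then $B(\emptyset,2)$ has Cartan matrix $\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)$, with $\det C_0=2$ and $\Gamma=5/2$. The value $n=p-1$ really does behave differently.

\begin{prop}\label{prop:pminus1}
The block $B=B(\emptyset,p-1)$ is Morita equivalent to the principal block of $k\sym_p$.
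\end{prop}

\begin{proof}
The cell-block of $B$ is $\{(1^j):0\leq j<p\}$. Take $N\geq2(p-1)$ divisible by $p$. For $1\leq j<p$, the $j$-th exterior power of $R^N$ is a summand of $(R^N)^{\otimes j}$, with character $\chi^{(1^j)[N]}+\chi^{(1^{j-1})[N]}$. By \eqref{eq:youngchar}, the indecomposable summand containing the first constituent reduces to $Y^{(1^j)[N]}$. By Proposition \ref{prop:dec}, $L_{(1^j)}$ occurs at most once in each of $\Delta_{(1^j)}$ and $\Delta_{(1^{j-1})}$, and in no other cell module.

The row sums of the decomposition matrix are therefore at most $1,2,\dots,2,1$. The sum of their squares is the dimension of a basic algebra $fBf$ of $B$. So $\dim fBf\leq4p-6$. The principal block of $k\sym_p$ has as its Brauer tree a line with $p$ vertices and no exceptional vertex, so its basic algebra has dimension exactly $4p-6$.

Now consider $T'=(k^p)^{\otimes(p-1)}$. The stabilisers in $\sym_p$ of its basis vectors have order prime to $p$, and some are trivial. So $T'$ is a projective generator, and $\End_{k\sym_p}(T')$ is Morita equivalent to $k\sym_p$. Let $A$ be its block corresponding to the principal block. By Theorem \ref{thm:SW}, $A$ is a quotient of $P_{p-1}^k(0)$. As $A$ is indecomposable, exactly one block has non-zero image in $A$.

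The idempotent $e_1$ is primitive, because $P_1^k(0)\cong k[x]/(x^2)$. It lies in $B$, because $e_1L_{(1)}\neq0$. It projects $T'$ onto a copy of $k^p$, which lies in the principal block. Hence $B$ maps onto $A$. The image $\bar f$ of $f$ satisfies $A\bar fA=A$, so $\bar fA\bar f$ is Morita equivalent to $A$ and has dimension at least $4p-6$. The surjection $fBf\to\bar fA\bar f$ is thus an isomorphism.
\end{proof}

\section{Derived equivalences for integer parameter $\delta$}

\subsection*{Categories of Young modules}
For $a\geq1$ let $\cY_a$ be the class of those modules, for symmetric groups of any degree, which are direct sums of Young modules $Y^\nu$ with $\nu_1\geq a$ and $\bar\nu$ restricted. It includes the zero modules.

\begin{lem}\label{lem:stable}
Let $a\geq2$, and let $i\in\bbf_p$ with $i\neq a-1$. Then $E_i$ and $F_i$ preserve $\cY_a$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:hook}, $\cY_a$ consists of the summands of direct sums of modules $M^{(b,1^u)}$ with $b\geq a$. Inducing $M^{(b,1^u)}$ gives $M^{(b,1^{u+1})}$, so $F_i$ preserves $\cY_a$. Restricting it gives the direct sum of $M^{(b-1,1^u)}$ and $u$ copies of $M^{(b,1^{u-1})}$, so $E_i$ maps $\cY_a$ into $\cY_{a-1}$.

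Suppose that $Y^\nu\in\cY_a$ and that $E_iY^\nu$ has a summand $Y^\eta$ with $\eta_1=a-1$. Then $\chi^\eta$ occurs in the character of $E_iY^\nu$. By \eqref{eq:youngchar}, $\eta$ is obtained from some $\tau\unrhd\nu$ by removing a node of residue $i$. Since $\tau_1\geq a$, this node is $(1,a)$. Its residue is $a-1$, a contradiction.
\end{proof}

Let $m\in\ZZ^p$ have a positive entry. Write $X(m)=X_c(\kappa)$ and put $n=|\kappa|+c-1$. The largest bead of $X(m)$ is at $n-|\bar\kappa|$, so $n\geq|\bar\kappa|\geq0$, and $m$ is the vector of $(\kappa,n)$. Call an integer $a$ \emph{admissible} for $m$ if
\[
a\geq n+2\qquad\text{and}\qquad a\equiv1-c\pmod p.
\]
Then $N=a+n$ satisfies $N\geq2n$ and $N\equiv|\kappa|$ modulo $p$.

\begin{defn}
For $a$ admissible, $\cY(m,a)$ is the full subcategory of $k\sym_N\catmod$ consisting of the modules in $\cY_a$ which lie in the block with core $\kappa$.
\end{defn}

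Its indecomposable objects are the $Y^{\lambda[N]}$ with $\lambda\in\Lambda(\kappa,n)$ restricted. We allow $\kappa=\emptyset$ and $n=0$ here, since such vectors may occur at intermediate steps below.

\begin{lem}\label{lem:proj}
If $n\geq1$ and $\kappa\neq\emptyset$, then for every admissible $a$ the category $\cY(m,a)$ is equivalent to the category of projective right $B(\kappa,n)$-modules.
\end{lem}

\begin{proof}
By Theorem \ref{thm:SW}, $\Hom_{k\sym_N}(T_k,-)$ is an equivalence from the category of summands of direct sums of copies of $T_k$ to that of projective right $P_n^k(N)$-modules. It sends $fT_k$ to $fP_n^k(N)$. As the block is non-exceptional, Proposition \ref{prop:dec} shows that the modules $fT_k$, for $f$ primitive in $B(\kappa,n)$, are exactly the indecomposable objects of $\cY(m,a)$.
\end{proof}

\subsection*{Two moves on the abacus}
For $1\leq h\leq p-1$ let $\sigma_hm$ be obtained from $m$ by interchanging $m_{h-1}$ and $m_h$. Also put
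\[
\omega m=(m_1,\dots,m_{p-1},m_0-1).
\]

\begin{prop}\label{prop:moves}
Let $m\in\ZZ^p$ have a positive entry.

\noindent{\rm(i)} If $a$ is admissible for $m$ and for $\sigma_hm$, then $K^b(\cY(m,a))$ and $K^b(\cY(\sigma_hm,a))$ are equivalent triangulated categories.

\noindent{\rm(ii)} If $m_0\leq0$ and $a$ is admissible for $m$, then $\cY(m,a)=\cY(\omega m,a+1)$.
\end{prop}

\begin{proof}
(i) We may assume that $l=m_{h-1}-m_h>0$. Put $i=h-c\in\bbf_p$. Exactly $l$ beads of $X(m)$ can move one place from runner $h-1$ to runner $h$, and moving them all gives $X(\sigma_hm)$. So $\kappa$ has $l$ addable nodes of residue $i$, and $\sigma_hm$ is the vector of $(\kappa^+,n+l)$, where $\kappa^+$ is obtained by adding them.

Let $A$ and $A^+$ be the blocks of $k\sym_N$ and $k\sym_{N+l}$ with cores $\kappa$ and $\kappa^+$. Then $K^b(\cY(m,a))$ and $K^b(\cY(\sigma_hm,a))$ are full triangulated subcategories of $K^b(A\catmod)$ and $K^b(A^+\catmod)$. We have $a-1\equiv-c$ and $h\not\equiv0$ modulo $p$, so $i\neq a-1$. By Lemma \ref{lem:stable}, every term of the complexes $\Theta$ and $\Theta^\vee$ of Theorem \ref{thm:CR} preserves $\cY_a$. These mutually quasi-inverse equivalences therefore restrict to the two subcategories.

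(ii) We have $X(\omega m)=X(m)-1=X_{c-1}(\kappa)$. So $\omega m$ is the vector of $(\kappa,n-1)$, the integer $a+1$ is admissible for it, and $N$ is unchanged. Since $m_0\leq0$, there is no bead at $0$ in $X(m)$. By \eqref{eq:bead} no $\kappa^{\dagger j}$ has degree $n$. Hence $\Lambda(\kappa,n)=\Lambda(\kappa,n-1)$ by Lemma \ref{lem:layers}.
\end{proof}

\begin{defn}
The \emph{type} of a non-exceptional block $B=B(\kappa,n)$ is the partition $\pi(B)$ formed by the positive entries of the vector of $(\kappa,n)$.
\end{defn}

By Lemma \ref{lem:layers}, the multiplicity of $w$ in $W(B)$ is the length of column $w+1$ of $\pi(B)$. So $\pi(B)$ and $W(B)$ determine each other, and $0\in W(B)$.

\begin{thm}\label{thm:type}
Non-exceptional blocks $B(\kappa,n)$ and $B(\kappa',n')$ of the same type are derived equivalent.
\end{thm}

\begin{proof}
The moves $\sigma_h$ permute the entries of a vector arbitrarily. Together with the move in Proposition \ref{prop:moves}(ii) and its inverse, they allow us to replace any negative entry $t$ by $t+1$. So the vectors of both blocks can be brought to the common type, padded with zeros. They are thus joined by a finite chain of moves.

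Choose $a$ admissible for the first vector, and change it along the chain as in Proposition \ref{prop:moves}. The congruence condition is preserved at each step. So if the initial value is large enough, $a$ is admissible throughout. Proposition \ref{prop:moves} and Lemma \ref{lem:proj} now show that the two blocks have equivalent bounded homotopy categories of projective modules.
\end{proof}

\section{The classification}

We extend Definition \ref{def:W} to the exceptional blocks. In view of Proposition \ref{prop:pminus1} we put $W(B(\emptyset,p-1))=\{1\}$. For $n\neq p-1$ we put $W(B(\emptyset,n))=\ast_n$, where the $\ast_n$ are distinct formal symbols.

\begin{thm}\label{thm:main}
Let $n,n'\geq1$ and $\delta,\delta'\in k$. Let $B$ be a block of $P_n^k(\delta)$ and $B'$ a block of $P_{n'}^k(\delta')$. The following are equivalent.
\begin{enumerate}
\item $B$ and $B'$ are derived equivalent.
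\item The Cartan matrices of $B$ and $B'$ have the same elementary divisors.
\item $W(B)=W(B')$.
\end{enumerate}
\end{thm}

\begin{proof}
We noted in Section 2 that (1) implies (2).

Assume (2). By Propositions \ref{prop:cartan}, \ref{prop:det} and \ref{prop:pminus1}, the Cartan determinant of a block fails to be a power of $p$ exactly when its invariant $W$ is a formal symbol. So either both of $W(B)$ and $W(B')$ are symbols, or neither is. In the first case $n=n'$, because the number of simple modules of $B(\emptyset,n)$ increases strictly with $n$. In the second case the elementary divisors of $C_B$ form the union of the $\mathcal E_w$ for $w\in W(B)$, and likewise for $B'$. (For $B(\emptyset,p-1)$ this is Proposition \ref{prop:pminus1}.) The proof of Proposition \ref{prop:cartan} then gives (3).

Assume (3), and write $W$ for the common value. If $W$ is a symbol, then $B=B'$. If $W$ has at least two members, both blocks are non-exceptional with parameter in $\bbf_p$, and Theorem \ref{thm:type} applies.

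Finally let $W=\{w\}$. We claim that each of the two blocks is Morita equivalent to a symmetric group block of weight $w$. For a parameter outside $\bbf_p$ this is Proposition \ref{prop:nonint}, and for $B(\emptyset,p-1)$ it is Proposition \ref{prop:pminus1}. In the remaining case $w=0$, so the Cartan matrix is $(1)$ and the block is a matrix algebra. The claim follows, and Theorem \ref{thm:CR}(ii) gives (1).
\end{proof}

\begin{cor}
The following is a complete list, without repetition, of the derived equivalence classes of blocks of partition algebras over $k$.
\begin{enumerate}
\item The blocks of type $\pi$, for each non-empty partition $\pi$ with at most $p$ parts which is not of the form $(w^p)$.
\item The class of the symmetric group blocks of weight $w$, for each $w\geq1$.
\item The single block $B(\emptyset,n)$, for each $n\geq1$ with $n\neq p-1$.
\end{enumerate}
\end{cor}

\begin{proof}
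All the classes in (2) occur, by Proposition \ref{prop:nonint}. It remains to see which types occur. A vector $m$ has empty core if and only if $m_0\geq\dots\geq m_{p-1}\geq m_0-1$. The only vector whose positive entries form $(w^p)$ is $(w,\dots,w)$, so this is not the type of a non-exceptional block. For any other $\pi$, pad it with zeros and arrange the entries in weakly increasing order. The resulting vector has $\kappa\neq\emptyset$ and $n=|\kappa|+|\pi|-1\geq1$.
\end{proof}

\begin{example}
Let $p=5$, and let $B$ be the block of $P_{15}^k(1)$ containing $(7,3^2,1^2)$, considered in \cite[Example 9.1]{BDK}. Here $\kappa=(11,7,3)$ and $m=(2,-1,-2,-2,-2)$. The layers are $\cB((7,3))$ and $\cB((12,3))$, so $W(B)=\{0,1\}$ and $\pi(B)=(2)$. The vector $(2,0,0,0,0)$ belongs to the core $(4)$ and $n=5$. Hence $B$ is derived equivalent to the block of $P_5^k(4)$ containing $\emptyset$, whose decomposition matrix is given in \cite{Kin}.
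\end{example}

\section{Morita equivalences}

When the two runners being interchanged are far enough apart in length, the complex $\Theta$ reduces to a single term on our category. The abacus argument is adapted from \cite{Sco}.

\begin{prop}\label{prop:scopes}
Let $m\in\ZZ^p$ have largest entry $b>0$, and suppose that $|m_{h-1}-m_h|\geq b$. If $a$ is admissible for $m$ and for $\sigma_hm$, then $\cY(m,a)$ and $\cY(\sigma_hm,a)$ are equivalent.
\end{prop}

\begin{proof}
We keep the notation of the proof of Proposition \ref{prop:moves}(i). Thus $l=m_{h-1}-m_h\geq b$, and so $m_h\leq0$. We claim that no $\mu[N]$ with $\mu\in\Lambda(\kappa,n)$ has a removable node of residue $i$.

By the proof of Lemma \ref{lem:layers}, the largest bead of $X_c(\mu[N])$ lies on a runner $g$ with $m_g>0$, and the remaining beads $X_{c-1}(\mu)$ reach $X(m-\varepsilon_g)$ after at most $b-1$ slides. In particular $g\neq h$. A removable node of residue $i$ would therefore give a row $t$ in which $X_{c-1}(\mu)$ has a bead on runner $h$ and a gap on runner $h-1$. After sliding, all beads on runner $h$ are in rows at most $m_h-1$, and all gaps on runner $h-1$ are in rows at least $m_{h-1}-1$. This takes at least
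\[
(t-m_h+1)+(m_{h-1}-1-t)=l\geq b
\]
slides, a contradiction. The claim follows.

By \eqref{eq:youngchar}, the character of an object of $\cY(m,a)$ involves only the $\chi^{\mu[N]}$ with $\mu\in\Lambda(\kappa,n)$. So $E_i$ vanishes on $\cY(m,a)$, and there $\Theta$ is concentrated in degree $0$. It thus gives a fully faithful functor $\cY(m,a)\to\cY(\sigma_hm,a)$. By Proposition \ref{prop:moves}(i) the homotopy categories have Grothendieck groups of equal rank, so the two categories have the same finite number of indecomposable objects. Hence the functor is an equivalence.
\end{proof}

\begin{thm}\label{thm:morita}
Each derived equivalence class of blocks of partition algebras over $k$ contains finitely many Morita equivalence classes. The blocks of type $\pi$ fall into at most $(p\pi_1)^p$ Morita classes.
\end{thm}

\begin{proof}
If $W$ is a symbol there is only one block. If $W=\{w\}$, the blocks are Morita equivalent to symmetric group blocks of weight $w$, and these fall into finitely many Morita classes by \cite{Sco}. So it suffices to prove the second statement.

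Let $m$ be the vector of a block of type $\pi$, and put $b=\pi_1$. Suppose that $m$ has a negative entry $t$ such that no entry lies strictly between $t$ and $t+b$. Using only the interchanges allowed by Proposition \ref{prop:scopes}, we can move the entries which are at most $t$ to the right of all the others. The last entry is then negative, so Proposition \ref{prop:moves}(ii) allows us to apply $\omega^{-1}$. This increases the sum of the entries by $1$ and preserves the multiset of positive entries.

The sum of the entries is at most $|\pi|$, so this process stops. In the final vector, each negative entry $t$ has another entry strictly between $t$ and $t+b$. All entries therefore lie in the interval $(-(p-1)b,\,b\,]$, which leaves at most $(pb)^p$ possibilities.

Two blocks leading to the same final vector are joined by a finite chain of the moves just used. Choosing $a$ large, as in the proof of Theorem \ref{thm:type}, we see from Lemma \ref{lem:proj} that their categories of projective modules are equivalent. So the blocks are Morita equivalent.
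\end{proof}

\begin{thebibliography}{BDM22}

\bibitem[BDK15]{BDK} C.~Bowman, M.~De~Visscher and O.~King, \emph{The blocks of the partition algebra in positive characteristic}, Algebr. Represent. Theory \textbf{18} (2015); arXiv:1402.5157.

\bibitem[BDM22]{BDM} C.~Bowman, S.~Doty and S.~Martin, \emph{Integral Schur--Weyl duality for partition algebras}, Algebr. Comb. \textbf{5} (2022), 371--399.

\bibitem[CR08]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. (2) \textbf{167} (2008), 245--298.

\bibitem[Don98]{Don1} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[Don20]{Don2} S.~Donkin, \emph{Cellularity of endomorphism algebras of Young permutation modules}, arXiv:2006.02259.

\bibitem[ET67]{ET} P.~Erd\H{o}s and P.~Tur\'an, \emph{On some problems of a statistical group-theory. II}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 151--163.

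\bibitem[GL96]{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.

\bibitem[Gre80]{Gre} J.~A.~Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[HR05]{HR} T.~Halverson and A.~Ram, \emph{Partition algebras}, European J. Combin. \textbf{26} (2005), 869--921.

\bibitem[HTY11]{HTY} J.~Hong, A.~Touz\'e and O.~Yacobi, \emph{Polynomial functors and categorifications of Fock space}, arXiv:1111.5317.

\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem[JK81]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

\bibitem[Kin16]{Kin} O.~King, \emph{On the decomposition matrix of the partition algebra in positive characteristic}, J. Algebra \textbf{451} (2016), 115--144.

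\bibitem[Mar96]{Mar} P.~Martin, \emph{The structure of the partition algebras}, J. Algebra \textbf{183} (1996), 319--358.

\bibitem[Nav98]{Nav} G.~Navarro, \emph{Characters and blocks of finite groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge University Press, 1998.

\bibitem[Ric89]{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem[Sco91]{Sco} J.~Scopes, \emph{Cartan matrices and Morita equivalence for blocks of the symmetric groups}, J. Algebra \textbf{142} (1991), 441--455.

\bibitem[Sha14]{Sha} A.~Shalile, \emph{On the modular representation theory of the partition algebra}, arXiv:1403.5132.

\bibitem[Xi99]{Xi} C.~Xi, \emph{Partition algebras are cellular}, Compositio Math. \textbf{119} (1999), 99--109.

\end{thebibliography}
\end{document}
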